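\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Identities and Growth of Linear Semigroups]{Polynomial growth of linear semigroups is equational and decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finitely generated semigroup of matrices over a field has polynomial growth if and only if it satisfies an explicit identity in two variables. Hence polynomial growth is decidable, and it passes to all finitely generated members of the variety that the semigroup generates. For cancellative semigroups the link between polynomial growth and Malcev's identities is due to Grigorchuk.
\end{abstract}

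\maketitle

\section{Introduction}

By results of Malcev, Wolf, Tits and Rosenblatt \cite{Mal,Wolf,Tits,Ros}, the following properties of a finitely generated linear group $G$ are equivalent:
\begin{enumerate}
\item $G$ has polynomial growth.
\item $G$ is nilpotent-by-finite.
\item $G$ satisfies a nontrivial semigroup identity.
\item Every two-generated subsemigroup of $G$ has polynomial growth.
\end{enumerate}
Here a finitely generated semigroup $S$ has \textit{polynomial growth} if the number $\gamma_S(m)$ of products of at most $m$ generators is bounded by a polynomial in $m$. The identities come from the work of Malcev, and of Neumann and Taylor \cite{NT}, who described nilpotent groups by iterating the substitution $(\lambda,\rho)\mapsto(\lambda z\rho,\rho z\lambda)$. Building on Gromov's theorem, Grigorchuk \cite{Gri} showed that polynomial growth of cancellative semigroups is also governed by Malcev nilpotency.

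For semigroups of singular matrices the situation is different. Okni\'nski found a semigroup of $2\times2$ integer matrices that satisfies an identity and has intermediate growth; see \cite{Okbook,LM}. In \cite{Ok1} he proved that, in a linear semigroup of polynomial growth, every cancellative subsemigroup has a group of fractions that is nilpotent-by-finite and of finite rank. He obtained the converse when these groups have finite unipotent radicals, and he treated positive characteristic in \cite{Ok2}. The boundary between subexponential and exponential growth was investigated by Ced\'o and Okni\'nski \cite{CO}. These papers do not cover polynomial growth in characteristic zero in general, and they do not show whether it can be recognized from identities or by an algorithm.

The closest earlier work on identities is by Shneerson \cite{Sh2}. Among the nonperiodic varieties defined by identities in finitely many variables, he described those in which all finitely generated semigroups have polynomial growth. This does not give a test for an individual semigroup, since a semigroup of polynomial growth need not satisfy any nontrivial identity \cite{Sh1}.

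In this paper we find the analogue of (3), and we show that (4) remains a valid criterion, for all finitely generated linear semigroups. To a word
$$W=XY^{n_1}XY^{n_2}\cdots XY^{n_k}\qquad(k,n_1,\ldots,n_k\geq1)$$
we attach the polynomial $e(W)=\zeta^{n_1}+\cdots+\zeta^{n_k}$. An identity $W=W'$ between two such words is called \textit{uneven} over a field $K$ if $e(W)\neq e(W')$ in $K[\zeta]$. In characteristic zero this says that one list of exponents is not a rearrangement of the other.

Our main result (Theorem~\ref{main}) states that a finitely generated subsemigroup of $M_n(K)$ has polynomial growth precisely when it satisfies an identity that is uneven over $K$. It suffices to test one explicit identity, which depends only on $n$ and on the field generated by the entries. It follows that polynomial growth is decidable and depends only on the Zariski closure. This contrasts with properties such as containing the zero matrix, which is undecidable for $3\times3$ integer matrices \cite{Pat}.

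We use \cite{Bor} for standard facts on algebraic groups. Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$, matrices act on columns, and topological terms refer to the Zariski topology. The semigroup $S\subseteq M_n(K)$ is generated by a fixed finite set, $S^1=S\cup\{1\}$, and $|w|$ is the word length of $w$. The semisimple and unipotent parts of an invertible matrix $g$ are $g_s$ and $g_u$. A connected nilpotent linear algebraic group is a direct product $T\times U$ of a torus and a unipotent group. A regular function without zeros on such a group is a scalar multiple of a character. Hence a morphism of varieties from $T\times U$ to a torus is a homomorphism as soon as it maps $1$ to $1$.

The paper is organized as follows. In Section 2 we attach algebraic groups to the elements of $S$ and single out three types of obstructions. In Section 3 we show that each type excludes both polynomial growth and uneven identities. In Section 4 we show that a semigroup without obstructions has polynomial growth and satisfies an uneven identity. Section 5 contains the main result, its consequences and some examples.

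\section{Properties of the associated groups}

The entries of the matrices in $S$ lie in a finitely generated field $F$. This field has finite degree, say $D$, over a purely transcendental extension of the prime field. We fix an integer $N\geq n$ that is divisible by the order of every root of unity of degree at most $n!D$ over the prime field. If $p>0$, we also require that $N$ is divisible by a power of $p$ that is at least $n$.

For a matrix $v$, let $A(v)$ be the group generated by its nonzero eigenvalues. We call $v$ \textit{neat} if $\rk v^2=\rk v$, the group $A(v)$ is torsion-free and, in case $p>0$, the matrix $v$ is diagonalizable. By the choice of $N$,
$$v^N\mbox{ is neat for every }v\in S.$$
For neat $v$, let $Z_v$ be the closure in $\GL(\im v)$ of the set of positive powers of $v|_{\im v}$. This is a connected commutative group, and each of its characters takes a value in $A(v)$ at $v$. We regard the elements of $Z_v$ as $n\times n$ matrices that vanish on $\ker v$.

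An \textit{exponential polynomial} is a scalar or matrix valued sequence
$$f(t)=\sum_\alpha\alpha^tP_\alpha(t)\qquad(t\geq1),$$
where the \textit{bases} $\alpha$ are finitely many distinct elements of $K^*$ and the $P_\alpha$ are nonzero polynomials. If $p>0$, the $P_\alpha$ are required to be constant. Such an expression is unique. We say that $f$ is \textit{polynomial} if it has no base other than $1$, and \textit{geometric} if $f(t)=c\alpha^t$ with $c\in K$ and $\alpha\in K^*$. If $v$ is neat, then $v^t$ is an exponential polynomial with bases in $A(v)$ and with all $\deg P_\alpha<n$.

For a nonzero $x\in S$ with image $E$ we put
$$S_x=\{(xs)|_E\mid s\in S^1\}\cap\GL(E).$$
If $S_x$ is not empty, then it is a semigroup and its closure $G_x$ in $\GL(E)$ is a group. The identity component of $G_x$ is denoted $G_x^0$.

\begin{lem}\label{nilp}
If $S$ has no free subsemigroup of rank two, then every group $G_x^0$ is nilpotent.
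\end{lem}

\begin{proof}
The semigroup $S_x$ is a homomorphic image of a subsemigroup of $S$, so it has no free subsemigroup of rank two either. By a theorem of Okni\'nski and Salwa \cite{OS}, a finitely generated subsemigroup of $\GL(E)$ with this property generates a nilpotent-by-finite group.

Choose a finitely generated subsemigroup $B\subseteq S_x$ whose closure has maximal dimension, and let $H$ be the identity component of that closure. Then $H$ is nilpotent. For $g\in S_x$, the closure of $\langle B,g\rangle$ also has identity component $H$. Hence $g$ normalizes $H$, and $g^N\in H$ because $g^N$ is neat. By density, both statements hold for all $g\in G_x$.

Thus $G_x^0/H$ is connected and contains no nontrivial torus, so it is unipotent. The maximal torus $T$ of $H$ is normal in $G_x^0$ and therefore central. As $G_x^0/T$ is unipotent, the result follows.
\end{proof}

In this situation we write $G_x^0=T_x\times U_x$. For a nonzero $x\in S$ and a neat $v\in S$, the \textit{sequence of the pair} $(x,v)$ is
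$$\varphi(t)=(xv^t)|_{\im x}\qquad(t\geq1).$$

\begin{lem}\label{split}
Suppose that $G_x^0$ is nilpotent and that $\det\varphi$ is geometric and nonzero. Then
$$\varphi(t)=\varphi(1)\,\tau^{t-1}\pi(t)$$
with $\tau\in T_x$ and $\pi(t)\in U_x$. Moreover, $\pi$ is an exponential polynomial with bases in $A(v)$ and with all $\deg P_\alpha<n$.
\end{lem}

\begin{proof}
For $z\in Z_v$, put $\Psi(z)=(xz)|_{\im x}$ and $\delta(z)=\det\Psi(z)$. If $\delta(v^t)=c\alpha^t$, then $\delta(z)\delta(z')=c\,\delta(zz')$ for all $z,z'\in Z_v$, by density. Taking $z'=z^{-1}v$, we see that $\delta$ has no zero. Hence $\Psi(Z_v)\subseteq G_x$.

Since $Z_v$ is connected, $z\mapsto\Psi(v)^{-1}\Psi(vz)$ maps it into $G_x^0$. The $T_x$-component of this map is a homomorphism. Let $\tau$ be its value at $v$. Then $\tau$ is diagonalizable with eigenvalues in $A(v)$, and $\pi(t)=\tau^{1-t}\varphi(1)^{-1}\varphi(t)$ has the stated properties.
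\end{proof}

We distinguish three types of \textit{obstructions} in $S$.
\begin{enumerate}
\item[$(O_1)$] A free subsemigroup of rank two.
\item[$(O_2)$] A pair $(x,v)$ for which $\det\varphi$ is not geometric.
\item[$(O_3)$] A pair $(x,v)$ for which $\det\varphi$ is geometric and nonzero, but the sequence $(\varphi(1)^{-1}\varphi(t))_u$ is not polynomial.
\end{enumerate}
Although they involve only two elements, these conditions also control powers that occur inside a longer product.

\begin{lem}\label{four}
Suppose that $S$ has no obstruction of type $O_2$ or $O_3$. Let $x\in S$ be nonzero with image $E$, let $a,b\in S^1$ and let $v\in S$ be neat. Put $\psi(t)=(xav^tb)|_E$. Then $\det\psi$ is geometric. If it is nonzero, then $(\psi(1)^{-1}\psi(t))_u$ is polynomial.
\end{lem}

\begin{proof}
We may assume that some $\psi(t)$ is invertible. Then $b$ is injective on $E$ and $\im(xa)=E$. So $x'=bxa$ has image $bE$. On $E$ we have $x'v^tb=b\psi(t)$. Hence $b$ conjugates $\psi$ to the sequence of the pair $(x',v)$.
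\end{proof}

\section{Three types of obstructions}

An obstruction of type $O_1$ is a two-generated subsemigroup of exponential growth that satisfies no nontrivial identity. We now treat the other two types.

For type $O_2$ we need P\'olya's theorem, as extended to arbitrary fields by Benzaghou and B\'ezivin (see \cite{BS}). It says that if the nonzero terms of a linear recurrence sequence lie in a finitely generated subgroup of $K^*$, then, for some $d\geq1$, the sequence is eventually geometric on each residue class modulo $d$.

\begin{lem}\label{type2}
If $(x,v)$ is an obstruction of type $O_2$, then $\langle x,v\rangle$ does not have polynomial growth and satisfies no identity that is uneven over $K$.
\end{lem}

\begin{proof}
The sequence $u_t=\det\varphi(t)$ is an exponential polynomial with values in $F$ and bases in $A(v)$. Suppose that its nonzero terms generate a group of finite rank. Since $F^*$ is the product of a finite group and a free abelian group, that group is finitely generated. So P\'olya's theorem applies. Distinct bases have distinct $d$-th powers, because $A(v)$ is torsion-free. Hence $u_t$ is geometric, a contradiction.

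Therefore, for every $k$, there are multiplicatively independent terms $u_{t_1},\ldots,u_{t_k}$. The elements
$$(xv^{t_1})^{i_1}\cdots(xv^{t_k})^{i_k}\qquad(1\leq i_1,\ldots,i_k\leq m)$$
have distinct determinants on $\im x$. This gives $m^k$ elements of length $O(m)$, and so the growth is not polynomial.

Now let $W=W'$ be an identity of $\langle x,v\rangle$, with lists of exponents $(n_i)$ and $(n'_i)$. Substitute $X=xv^t$ and $Y=v$, and take determinants on $\im x$. By density, the function $\delta(z)=\det(xz)|_{\im x}$ satisfies
\begin{equation}\label{div}
\prod_i\delta(zv^{n_i})=\prod_i\delta(zv^{n'_i})\qquad(z\in Z_v).
\end{equation}
As $u_t$ is not geometric, $\delta$ is nonzero and has a zero. Let $\mathcal Y$ be an irreducible component of its zero set. For $j\neq0$ the powers of $v^j$ are dense in the connected group $Z_v$. Hence the hypersurfaces $v^j\mathcal Y$, with $j\in\mathbb Z$, are pairwise distinct.

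Let $d_j$ be the order of $\delta$ along $v^j\mathcal Y$. Then $d_0>0$ and almost all $d_j$ vanish. By (\ref{div}), $\sum_id_{j+n_i}=\sum_id_{j+n'_i}$ for every $j$. In other words,
$$\Big(\sum_jd_j\zeta^{-j}\Big)\big(e(W)-e(W')\big)=0\quad\mbox{in }\mathbb Z[\zeta,\zeta^{-1}].$$
Thus $e(W)=e(W')$.
\end{proof}

\begin{lem}\label{type3}
Suppose that $S$ has no obstruction of type $O_1$. If $(x,v)$ is an obstruction of type $O_3$, then $\langle x,v\rangle$ does not have polynomial growth and satisfies no identity that is uneven over $K$.
\end{lem}

\begin{proof}
Put $E=\im x$ and $x_1=(xv)^{N-1}x$. Since $\varphi(1)^N\in G_x^0$, Lemmas~\ref{nilp} and~\ref{split} give
$$(x_1v^t)|_E=\varphi(1)^N\tau^{t-1}\pi(t)\in G_x^0.$$
The unipotent part $\omega(t)$ of this element is a fixed invertible matrix times $\pi(t)$. So $\omega$ is an exponential polynomial with bases in $A(v)$, and it is not polynomial. The restriction of $x_1v^{t_1}\cdots x_1v^{t_k}$ to $E$ has unipotent part $\omega(t_1)\cdots\omega(t_k)$.

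Choose a basis of $E$ in which $U_x$ is upper unitriangular. Among the entries of $\omega$ that are not polynomial, let $f$ be one closest to the diagonal. The entry of $\omega(t_1)\cdots\omega(t_k)$ in the same position is
\begin{equation}\label{entry}
f(t_1)+\cdots+f(t_k)+Q_k(t_1,\ldots,t_k),
\end{equation}
where $Q_k$ is a sum of $O(k^n)$ products of at most $n$ polynomial entries of the matrices $\omega(t_l)$. Write $f(t)=\sum\alpha^tP_\alpha(t)$ and fix a base $\beta\neq1$. Note that $\beta$ has infinite order.

Let $W=W'$ be an identity of $\langle x,v\rangle$, with lists of exponents $(n_i)$ and $(n'_i)$. Substitute $X=x_1v^t$ and $Y=v^j$. By (\ref{entry}), for each $j\geq1$ the sequence
$$t\mapsto\sum_if(t+jn_i)-\sum_if(t+jn'_i)$$
is polynomial. Its coefficient of $t^{\deg P_\beta}\beta^t$ therefore vanishes, which means that $\beta^j$ is a root of $e(W)-e(W')$. As $j$ is arbitrary, $e(W)=e(W')$ in $K[\zeta]$.

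To estimate the growth, take a finitely generated field containing all bases and coefficients of $\omega$. It has an absolute value with $|\beta|>1$. Indeed, if $\beta$ is transcendental over the prime field, we extend the degree valuation in $\beta$. Otherwise $p=0$, and we extend a place of $\mathbb Q(\beta)$ given by Kronecker's theorem.

Let $R>1$ be the largest absolute value of a base of $f$, and put $d=\sum(1+\deg P_\alpha)$. The values $f(t),\ldots,f(t+d-1)$ determine the coefficients of the exponential polynomial $i\mapsto f(t+i)$ through an invertible linear map that is independent of $t$. Among these coefficients are the products of $\alpha^t$ with the leading coefficient of $P_\alpha$. Hence there are constants $c,C>0$ with
$$|f(t)|\leq Ct^nR^t\quad\mbox{and}\quad\max_{0\leq i<d}|f(t+i)|\geq cR^t.$$

Given $m$, choose $t_l\in[lm,lm+d)$ with $|f(t_l)|\geq cR^{lm}$, for $1\leq l\leq m$. For every nonempty $I\subseteq\{1,\ldots,m\}$, form the product $\prod_{l\in I}x_1v^{t_l}$ in increasing order. If $l$ is the largest index at which two such sets differ, then the corresponding entries (\ref{entry}) differ in absolute value by at least
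$$cR^{lm}-m^{O(1)}R^{(l-1)m}.$$
This is positive for large $m$, uniformly in $l$. We obtain $2^m-1$ distinct elements of length $O(m^3)$.
\end{proof}

\section{Semigroups without obstructions}

Throughout this section we assume that $S$ has no obstruction. In particular, every group $G_x^0$ is nilpotent.

We first construct the identity. It combines Malcev's recursion with a shift of the exponents, as in Prouhet's construction of sets with equal power sums. For $t\geq1$, define the words
$$H_t=(XY^N)^{2N-1}XY^{Nt},\qquad\lambda_0(t)=H_t,\qquad\rho_0(t)=H_{t+1},$$
$$\lambda_{j+1}(t)=\lambda_j(t)\rho_j(t+1),\qquad\rho_{j+1}(t)=\rho_j(t)\lambda_j(t+1).$$
By induction, $e(\lambda_j(t))-e(\rho_j(t))=\zeta^{Nt}(1-\zeta^N)^{j+1}$. So the identity
\begin{equation}\label{identity}
\lambda_{n^3}(1)\,H_1=\rho_{n^3}(1)\,H_1
\end{equation}
is uneven over every field.

\begin{lem}\label{ident}
The semigroup $S$ satisfies {\rm(\ref{identity})}.
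\end{lem}

\begin{proof}
Substitute $x,y\in S$ for $X,Y$. Put $v=y^N$, $x_1=(xv)^{2N-1}x$ and $E=\im(xv)^N$. Then $H_t=x_1v^t$, and both $x_1$ and $H_1=(xv)^{2N}$ have image $E$. It is therefore enough to prove that $\lambda_{n^3}(1)$ and $\rho_{n^3}(1)$ agree on $E$. We may assume $E\neq0$, and from now on all words are restricted to $E$.

The sequence of the pair $(x_1,v)$ is $\varphi(t)=H_t$. The element $\varphi(1)$ is invertible and neat, so it lies in $G_{x_1}^0$. By Lemma~\ref{split} and the absence of obstructions,
$$H_t=\sigma\tau^t\omega(t),$$
where $\sigma,\tau\in T_{x_1}$ and $\omega(t)\in U_{x_1}$ is polynomial of degree less than $n$.

Put $d_j(t)=\lambda_j(t)^{-1}\rho_j(t)$. The recursion gives
\begin{equation}\label{diff}
d_{j+1}(t)=\rho_j(t+1)^{-1}\,d_j(t)\,\rho_j(t+1)\,d_j(t+1)^{-1}.
\end{equation}
The semisimple part of $d_0(t)$ is the constant $\tau$. Hence that of $d_j(t)$ is trivial for $j\geq1$.

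Write $U_{x_1}$ in upper unitriangular form. Consider the unitriangular matrices over $K[t]$ whose $i$-th superdiagonal has degree at most $(n-1)i$ for every $i$. They form a group that is invariant under $t\mapsto t+1$, so this group contains the unipotent parts of all $d_j$. Suppose that the first $i-1$ superdiagonals of $(d_j)_u$ vanish, and let $P(t)$ be the $i$-th one. By (\ref{diff}), the first $i-1$ superdiagonals of $(d_{j+1})_u$ vanish, and the $i$-th one is $P(t)-P(t+1)$. Thus at most $n^2$ further steps make the $i$-th superdiagonal vanish. Consequently $d_{n^3}=1$.
\end{proof}

To bound the growth, we write the elements of $S$ as products of boundedly many elements of the associated groups. A \textit{pattern} consists of elements $a_0,\ldots,a_k\in S^1$, nonzero elements $x_1,\ldots,x_k\in S$ with $S_{x_i}\neq\emptyset$, and finitely generated subgroups $\Gamma_i\subseteq G_{x_i}$. We allow $k=0$. The pattern defines the map
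$$\Phi(g_1,\ldots,g_k)=a_0(g_1x_1)a_1\cdots(g_kx_k)a_k\qquad(g_i\in G_{x_i}).$$
Here $g_ix_i$ is a well-defined $n\times n$ matrix, since $g_i$ acts on $\im x_i$. We fix a word length $|g|$ on $\Gamma=\prod\Gamma_i$. Products of patterns, taken in disjoint sets of variables, are again patterns.

\begin{lem}\label{key}
Let $\Phi$ be a pattern, and let $x\in S$ be nonzero with image $E$ and $S_x\neq\emptyset$. Put $\Psi(g)=(x\Phi(g))|_E$. Then there is a finitely generated subgroup $\Delta$ of $G_x$ with the following property. Whenever $g\in\Gamma$ and $\Psi(g)$ is invertible, $\Psi(g)$ lies in $\Delta$, and its word length is bounded by a fixed polynomial in $|g|$.
\end{lem}

\begin{proof}
Let $\mathbf G=\prod G_{x_i}$ and $\mathbf S=\prod S_{x_i}$, so that $\mathbf S$ is dense in $\mathbf G$. Put $Z_i=G_{x_i}^0$ if $p=0$, and $Z_i=T_{x_i}$ if $p>0$. In both cases $Z_i$ is the set of $N$-th powers in $G_{x_i}^0$. Let $Z=\prod Z_i$, let $\delta=\det\Psi$, and let $\Omega\subseteq\mathbf G$ be the open set on which $\delta\neq0$. Since $\Phi(\mathbf S)\subseteq S^1$, we have $\Psi(\Omega\cap\mathbf S)\subseteq S_x$, and hence $\Psi(\Omega)\subseteq G_x$.

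Let $g\in\mathbf S$, and let $h=(x_is)|_{\im x_i}\in S_{x_i}$ be placed in the $i$-th coordinate. Then there are $a,b\in S^1$ such that
\begin{equation}\label{line}
\Psi(h^{Nt}g)=(xav^tb)|_E,\qquad\mbox{where }v=(x_is)^N.
\end{equation}
So Lemma~\ref{four} applies to this sequence. The rest of the proof has three parts.

Part (1). We show that $Z\Omega=\Omega$. The determinant of (\ref{line}) is geometric, and thus
$$\delta(h^Ng)\,\delta(h^{3N}g)=\delta(h^{2N}g)^2.$$
By density, this holds for all $g\in\mathbf G$ and $h\in G_{x_i}$. Therefore $\delta(z^{-1}g)\delta(zg)=\delta(g)^2$ for all $z\in Z_i$ and $g\in\mathbf G$, which proves the claim.

Part (2). Fix $c\in\Omega$. The set $\Omega_c=\Omega\cap\mathbf G^0c$ is irreducible. So on this set we can write
$$\Psi(g)=\Psi(c)\chi(g)\pi(g),$$
with morphisms $\chi:\Omega_c\to T_x$ and $\pi:\Omega_c\to U_x$. We show that
\begin{equation}\label{inv}
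\pi(\tau g)=\pi(g)\qquad(\tau\in T_{x_i},\ g\in\Omega_c).
\end{equation}
By density we may assume $g\in\mathbf S$. By Part (1), the map $z\mapsto\pi(zg)$ is regular on all of $Z_i$. Hence
$$\pi(zg)=\sum_\mu\mu(z_s)f_\mu(z_u),$$
where $\mu$ runs through a finite set of characters of $T_{x_i}$ that includes the trivial one, and the $f_\mu$ are regular matrix valued functions.

The set $S_{x_i}\cap G_{x_i}^0$ is dense in $G_{x_i}^0$. It therefore contains an element $h$ for which the scalars $\mu(h_s)^N$ are pairwise distinct. By Lemma~\ref{four}, the sequence $\pi(h^Ng)^{-1}\pi(h^{Nt}g)$ is polynomial. Hence so is
$$\pi(h^{Nt}g)=\sum_\mu\mu(h_s)^{Nt}f_\mu(h_u^{Nt}).$$
Each $f_\mu(h_u^{Nt})$ is a polynomial in $t$, constant if $p>0$. By the uniqueness of such expressions, it vanishes identically for $\mu\neq1$. Setting $t=0$ gives $f_\mu(1)=0$ for $\mu\neq1$, and (\ref{inv}) follows.

Part (3). The subgroup $\Gamma_0=\Gamma\cap Z$ has finite index in $\Gamma$. For $p>0$ this uses that finitely generated unipotent groups are finite. By Part (1), each coset of $\Gamma_0$ is contained in $\Omega$ or disjoint from it. So it suffices to treat one coset $\Gamma_0c\subseteq\Omega$, and to bound the length of $\Psi(zc)$ in terms of the word length of $z$ in $\Gamma_0$. By (\ref{inv}),
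$$\Psi(zc)=\Psi(c)\,\chi(zc)\,\pi(z_uc).$$
The morphism $z\mapsto\chi(zc)$ from $Z$ to $T_x$ maps $1$ to $1$, so it is a homomorphism. Its values on $\Gamma_0$ thus lie in a finitely generated group and have length $O(|z|)$. If $p>0$, then $z_u=1$ and we are done.

Let $p=0$. The homomorphism $z\mapsto z_u$ maps $\Gamma_0$ onto a finitely generated torsion-free nilpotent group. In a Malcev basis of that group we have $z_u=b_1^{t_1}\cdots b_d^{t_d}$, where the integers $t_j$ are polynomially bounded in $|z|$. For a suitable basis $L_1,\ldots,L_q$ of the Lie algebra of $U_x$, the map $(c_l)\mapsto\prod_l\exp(c_lL_l)$ is an isomorphism of varieties from $K^q$ onto $U_x$. Hence
$$\pi(z_uc)=\prod_l\exp\big(P_l(t_1,\ldots,t_d)L_l\big)$$
for fixed polynomials $P_l$. Write $P_l=\sum_Mc_{l,M}M$, where $M$ runs through monomials. Then the $l$-th factor is
$$\prod_M\exp(c_{l,M}L_l)^{M(t_1,\ldots,t_d)}.$$
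This is a product of fixed elements of $U_x$, raised to integer powers that are polynomially bounded in $|z|$. The lemma follows.
\end{proof}

The next proof is an induction on the rank. Grouping matrices of equal rank by means of exterior powers is a known technique; see \cite{Okbook,HOPW}. Lemma~\ref{key} supplies the control of lengths.

\begin{lem}\label{poly}
The semigroup $S$ has polynomial growth.
\end{lem}

\begin{proof}
Call a subset of $S^1$ \textit{tame} if there are finitely many patterns such that each of its elements $w$ equals $\Phi(g)$ for one of them, with $g\in\Gamma$ and $|g|$ bounded by a fixed polynomial in $|w|$. The groups $\Gamma$ are finitely generated and nilpotent-by-finite, so they have polynomial growth \cite{Wolf}. It is therefore enough to prove that $S$ is tame. Finite sets are tame. So let $1\leq r\leq n$ and assume that the set of elements of rank greater than $r$ is tame. We show that the set $R$ of elements of $S$ of rank $r$ is tame.

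For $y,z\in R$, write $y\to z$ if $\rk(ysz)=r$ for some $s\in S^1$. This relation is transitive, because $\rk(zs'z')=r$ implies $\im(zs'z')=\im z$. For $y\in R$, the exterior power $\Lambda^ry$ has rank one, so $\Lambda^ry=\xi_y\eta_y$ for a column $\xi_y$ and a row $\eta_y$. Let $V_z$ be the span of the vectors $(\Lambda^rs)\xi_z$ with $s\in S^1$. Then $y\to z$ if and only if $\eta_yV_z\neq0$. With $B=\binom nr$, it follows that
\begin{equation}\label{chain}
\mbox{if }y_j\to z_j\mbox{ for }1\leq j\leq k\mbox{ and }y_j\not\to z_i\mbox{ for }i<j,\mbox{ then }k\leq B.
\end{equation}
Indeed, the spaces $V_{z_1}+\cdots+V_{z_j}$ then increase strictly.

On the set $\{y\in R\mid y\to y\}$, the condition $y\to z\to y$ defines an equivalence relation. Representatives $x_1,x_2,\ldots$ of finitely many distinct classes can be ordered so that $x_j\not\to x_i$ for $i<j$. By (\ref{chain}), there are at most $B$ classes. We fix one representative of each. We also fix a finite set $Q\subseteq S^1$ such that $\Lambda^rQ$ spans the linear span of $\Lambda^rS^1$.

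Let $w\in R$. Read a shortest word for $w$ from the left, repeatedly cutting off the shortest nonempty prefix of rank $r$. This gives
$$w=y_1y_2\cdots y_mw',\qquad1\leq m\leq|w|.$$
Here $w'$ is empty or has rank greater than $r$, and the same holds for each $y_i$ after deleting its last letter. By the induction hypothesis, $w'$ and all $y_i$ are values of patterns from a fixed finite list, at arguments of length polynomially bounded in $|w|$. Note that $y_i\to y_j$ for $i<j$.

Call an index $i$ a break if $y_{i+1}\not\to y_i$, and let $i_1<i_2<\cdots$ be the breaks. If $l\geq k+2$, then $y_{i_l}\not\to y_{i_k+1}$, since otherwise transitivity would show that $i_{k+1}$ is not a break. Applying (\ref{chain}) to the pairs $(y_{i_k},y_{i_k+1})$ with $k$ odd, we see that there are at most $2B$ breaks. They divide $y_1\cdots y_m$ into at most $2B+1$ segments. As products of patterns are patterns, it suffices to treat one segment with at least two factors, say $y_1\cdots y_k$.

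All factors of this segment lie in one class. Let $x$ be its representative and let $E=\im x$. Since $x\to x$, the set $S_x$ is not empty. Since $x\to y_i\to x$, and by the choice of $Q$, there are $a_i,b_i\in Q$ with $\rk(xa_iy_i)=\rk(y_ib_ix)=r$. The maps
$$y_ib_i:E\to\im y_i,\qquad xa_i:\im y_i\to E,\qquad y_i:\im y_{i+1}\to\im y_i$$
are bijective. Hence
$$g_i=(xa_iy_ib_i)|_E\quad\mbox{and}\quad h_i=(xa_iy_iy_{i+1}b_{i+1})|_E$$
are invertible, and $y_i=y_ib_i\,g_i^{-1}\,xa_iy_i$. Multiplying these equalities, we obtain
\begin{equation}\label{segment}
y_1\cdots y_k=y_1b_1\,(gx)\,a_ky_k,\qquad g=g_1^{-1}h_1g_2^{-1}\cdots h_{k-1}g_k^{-1}.
\end{equation}

The matrices $a_iy_ib_i$ and $a_iy_iy_{i+1}b_{i+1}$ are values of patterns from a fixed finite list, at arguments of polynomially bounded length. By Lemma~\ref{key}, all $g_i$ and $h_i$ lie in a finitely generated subgroup of $G_x$ that does not depend on $w$, and their lengths are polynomially bounded in $|w|$. Because $k\leq|w|$, the same is true of $g$. Thus (\ref{segment}) expresses the segment through a fixed finite list of patterns, with the required bound. So $R$ is tame.
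\end{proof}

\section{Main result and examples}

Combining the previous two sections gives the following characterization.

\begin{thm}\label{main}
Let $K$ be any field, let $S$ be a finitely generated subsemigroup of $M_n(K)$, and let $N$ be as in Section 2. The following conditions are equivalent.
\begin{enumerate}
\item $S$ has polynomial growth.
\item Every two-generated subsemigroup of $S$ has polynomial growth.
\item $S$ satisfies an identity that is uneven over $K$.
\item $S$ satisfies the identity $\lambda_{n^3}(1)H_1=\rho_{n^3}(1)H_1$.
\item $S$ has no obstruction of type $O_1$, $O_2$ or $O_3$.
\item Every finitely generated semigroup in the variety generated by $S$ has polynomial growth.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $K$ is algebraically closed. The implications $(6)\Rightarrow(1)\Rightarrow(2)$ and $(4)\Rightarrow(3)$ are clear. Each of (2) and (3) excludes type $O_1$, and hence implies (5) by Lemmas~\ref{type2} and~\ref{type3}. By Lemmas~\ref{ident} and~\ref{poly}, condition (5) implies (4) and (1). So the first five conditions are equivalent over every field.

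Assume (3), and let $k\geq1$. Let $K_1,\ldots,K_l$ be the function fields of the irreducible components of the closure of $S^k$ in $M_n(K)^k$, where $S^k$ is the Cartesian power. The coordinate functions give $k$ matrices over $K_j$. Let $B_j$ be the semigroup they generate. Two words in $k$ letters agree identically on $S$ if and only if they agree at these generators in every $B_j$. Hence the free semigroup of rank $k$ in the variety generated by $S$ is a subdirect product of $B_1,\ldots,B_l$. Each $B_j$ is linear and satisfies an identity that is uneven over $K_j$, so it has polynomial growth. The subdirect product and its homomorphic images then have polynomial growth as well. This proves (6).
\end{proof}

\begin{cor}
If $S$ has polynomial growth, then so has every finitely generated subsemigroup of the Zariski closure of $S$ in $M_n(K)$.
\end{cor}

\begin{proof}
A linear semigroup and its closure satisfy the same identities.
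\end{proof}

\begin{cor}
Let $F$ be given explicitly as a finite extension of a field of rational functions over a prime field; for example, let $F$ be a number field. There is an algorithm that, given finitely many matrices in $M_n(F)$, decides whether they generate a semigroup of polynomial growth.
\end{cor}

\begin{proof}
A suitable $N$ can be computed from $n$, $D$ and $p$. So we have to decide whether one given identity $W=W'$ holds in $S$. Let $L$ bound the lengths of both words, and consider the representation $\theta(s)=\bigoplus_{j=0}^Ls^{\otimes j}$, of degree $d$ say. Every entry of $W(x,y)-W'(x,y)$ is a bilinear function of $\theta(x)$ and $\theta(y)$.

The spans of the sets $\{\theta(s)\mid s\in S,\ |s|\leq m\}$ increase strictly with $m$ until they become constant. Hence $\theta(S)$ lies in the span of the images of the elements of length at most $d^2$. It therefore suffices to test the identity on the finitely many pairs of such elements.
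\end{proof}

We finish with some examples. The first three show that none of the types of obstructions can be omitted. The last one concerns the degree of growth.

\medskip
{\it An example with obstructions of type $O_1$ only.}\\
Let $S=\mathrm{SL}_2(\mathbb Z)$, which contains free subsemigroups. For every pair $(x,v)$ we have $\det\varphi=1$ and $\varphi(1)^{-1}\varphi(t)=v^{t-1}$. So the other two types do not occur.

\medskip
{\it An example with obstructions of type $O_2$ only.}\\
Okni\'nski's semigroup of intermediate growth (see \cite{Okbook,LM}) is generated by the integer matrices
$$x=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad v=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
The sequence of the pair $(x,v)$ is $t+1$, which is not geometric. Every element is a power of $v$ or has rank one, and this excludes types $O_1$ and $O_3$.

\medskip
{\it An example with obstructions of type $O_3$ only.}\\
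Let $e_{ij}$ denote the matrix units. In $M_3(\mathbb Z)$, put
$$x=e_{11}+e_{12}+e_{23}+e_{33},\qquad v=\diag(1,2,1).$$
In the basis $e_1,\,e_2+e_3$ of $\im x$, the sequence of the pair $(x,v)$ is
$$\varphi(t)=\begin{pmatrix}1&2^t\\0&1\end{pmatrix}.$$
This is an obstruction of type $O_3$. Every element of $\langle x,v\rangle$ other than a power of $v$ has rank two and acts unipotently on its image. Hence all associated groups are abelian and all determinant sequences are geometric. So types $O_1$ and $O_2$ do not occur.

\medskip
{\it An example of polynomial growth that is not equivalent to a power of $m$.}\\
By Bass's theorem \cite{Bass}, the growth function of a finitely generated nilpotent-by-finite group lies between two constant multiples of a power of $m$. This part of the group theory does not extend to linear semigroups. Let $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $S\subseteq M_6(\mathbb Z)$ be generated by
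$$a=\diag(2,J,J,3),\qquad b=e_{12}+e_{34}+e_{56}.$$
A word with at least four letters $b$ is zero. There are $O(m^3)$ words of length at most $m$ with at most two letters $b$. The remaining words are
$$a^sba^iba^jba^t=2^s3^t\,ij\,e_{16}.$$
By Erd\H{o}s's multiplication table theorem (see \cite{Ford}), there are only $o(m^2)$ distinct products $ij$ with $i,j\leq m$. Hence $\gamma_S(m)=o(m^4)$. On the other hand, the choices $s,t\leq m/5$ and primes $5\leq i<j\leq m/5$ give distinct elements. Thus $\gamma_S(m)\geq cm^4/\log^2m$ for some $c>0$ and all large $m$.

\end{document}
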